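\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Step}[1]{\smallskip\noindent\underline{Step #1.}}

\begin{document}
\title[Asymptotic expansion of optimal trajectories]
{Asymptotic expansion of optimal trajectories for Fuller's problem of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuller's problem is to minimize $\int_0^\infty |x|^q\,dt$ when the $n$th derivative of $x$ is confined to an interval around
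zero. Its solutions come to rest in finite time, typically after infinitely many switchings of the control. We prove that there
are exactly $\lfloor n/2\rfloor$ self-similar chattering solutions, as conjectured by Zelikin and Borisov, and that every
chattering solution is asymptotic to one of them. We also describe the set of initial states that leads to each.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about Fuller's problem of order $n$, namely
\begin{equation}\label{FP}
\int_0^\infty |x(t)|^q\,dt \to \min, \qquad -a\leq x^{(n)}\leq b, \qquad x^{(i)}(0)=\xi_i \quad (0\leq i<n),
\end{equation}
where $q>1$ and $a,b>0$. Each initial state $\xi\in\R^n$ has a unique optimal trajectory, which comes to rest at a finite
arrival time $T$. Until then, the control $u=x^{(n)}$ only takes its two extreme values. It may switch between them infinitely
often as $t\to T$, in which case the trajectory is said to chatter. Our aim is to determine the behavior of all optimal
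trajectories as $t\to T$, for every order $n$.

The problem is invariant under the scaling $x(t)\mapsto \ka^n x(t/\ka)$, so one expects this behavior to be self-similar. Let
$X$ vanish on $(-\infty,0]$. We call $X$ a \emph{cycle} if $X(T-t)$ is a chattering optimal trajectory for each $T>0$ and
\begin{equation}\label{ss}
X(\mu\tau)=\mu^n X(\tau) \qquad\text{for some $0<\mu<1$ and all $\tau$.}
\end{equation}
Two cycles are identified if they differ by a scaling. Cycles are thus the closed orbits of the optimal flow on the orbit space
of the scaling group, which is a sphere of dimension $n-1$.

We begin with what is known in low orders. The classical case is $n=q=2$ and $a=b$, solved by Fuller \cite{Ful} and Wonham
\cite{Won}. Here there is one cycle, every nonzero optimal trajectory is a piece of it, and the intervals between switchings
shrink in the constant ratio $0.2421\ldots$. Kupka \cite{Kup} and Zelikin--Borisov \cite{ZB} later showed that this example is
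the model for a robust phenomenon near singular extremals of second order. When $n=3$, there are also two exceptional
trajectories with no switchings, and most of the others are no longer self-similar. This case was studied in \cite{GF, DR} and
\cite[Chapter 5]{ZB}; the classical ratio is now $0.5757\ldots$.

Much less is known in higher orders. Self-similar solutions can be sought by prescribing one or two constant ratios for the
switching intervals \cite{GF, ZB}. Zelikin and Borisov conjectured that the number of cycles in the orbit space is
$\lfloor n/2\rfloor$ and gave numerical evidence for this; see \cite[Chapter 5]{ZB} and the survey \cite{Bor}. An ansatz of this
kind cannot rule out cycles with more complicated switching patterns, nor trajectories that approach no cycle at all. As far as
we know, both the count and the asymptotic behavior have remained open for general $n$. The following result settles them.

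\begin{theorem}\label{main}
Let $n\geq 2$, $q>1$ and $a,b>0$. Let $\mathscr L$ be the set of integers $0\leq \ell\leq n-1$ for which $n-\ell$ is odd. Then
\eqref{FP} has exactly $\lfloor n/2\rfloor$ cycles $X_\ell$, one for each positive $\ell\in\mathscr L$. If $\mu_\ell$ is the
largest number for which $X_\ell$ satisfies \eqref{ss}, then the control of $X_\ell$ switches twice in each interval
$(\mu_\ell\tau,\tau]$. Moreover, each $\xi\neq 0$ has a class $\ell\in\mathscr L$, defined in \eqref{class}, and its optimal
trajectory $x$ is as follows.

\begin{itemize}
\item[(a)]
If $\ell=0$, which requires $n$ to be odd, then the control is constant on $[0,T]$.

\item[(b)]
If $\ell\geq 1$, then the control switches at infinitely many times $t_j\uparrow T$. There exist $c,\de>0$ and a positive
sequence $c_j$ of period two such that
\begin{align}
x(T-\tau) &= c^{-n}X_\ell(c\tau) + O\bigl(\tau^{n+\de}\bigr) &&\text{as $\tau\downarrow 0$,} \label{main1}\\
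T-t_j &= c_j\,\mu_\ell^{j/2} + O\bigl(\mu_\ell^{(1+\de)j/2}\bigr) &&\text{as $j\to\infty$.} \label{main2}
\end{align}

\item[(c)]
For each $\ell\in\mathscr L$, the origin and the states of class at most $\ell$ form the graph of a continuous function of
$(\xi_0,\ldots,\xi_\ell)\in\R^{\ell+1}$. In particular, the states of class $n-1$ form an open dense set of full measure.
\end{itemize}
\end{theorem}

We also show that each cycle is hyperbolic, see Lemma \ref{mult}. In the classical setting, the ratios are explicit.

\begin{corollary}\label{cor}
Let $q=2$ and $a=b$. Then the function
\begin{equation}\label{F}
\mathscr F(\nu)=\sum_{k=1}^{2n} (-1)^k\binom{2n}{k}\frac{1-\nu^k}{1+\nu^k}
\end{equation}
has exactly $n-1$ roots $\nu_1<\cdots<\nu_{n-1}$ in $(0,1)$, and the switching points of $X_\ell$ form a geometric progression
with ratio $\nu_\ell$. Hence $(T-t_{j+1})/(T-t_j)$ tends to the largest root for almost every $\xi$.
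\end{corollary}

Our scheme comes from the work of Karageorgis \cite{Kar} on the equation $\Delta^2\phi=\phi^p$. He passes to Emden--Fowler
variables, splits the resulting operator into real first-order factors, and uses the sign of a partial product to separate the
relevant modes from the others. In his problem that sign is fixed by monotonicity. In ours all the partial products oscillate,
so we use the number of sign changes among them instead.

This number goes back to Budan and Fourier. Its monotonicity, and its constancy on limit sets, are the basic tools of
Mallet-Paret and Smith \cite{MS} for cyclic feedback systems. Their Poincar\'e--Bendixson theorem does not cover a discontinuous
feedback such as ours, and it does not count the periodic orbits. Sign counting in Emden--Fowler variables was also used recently
by K\"onig \cite{Kon} for the polyharmonic Yamabe equation. The use of compound matrices in Lemma \ref{mult} is due to
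Gantmacher and Krein \cite{GK}. To these tools we add a maximum principle for the switching ratios (Lemma \ref{limit}) and a
comparison of trajectories with different arrival times (Lemma \ref{inj}), which leads to the count.

Section \ref{exp} contains the proof of Theorem \ref{main}. It needs the location of the Floquet multipliers of a cycle, which
we postpone to section \ref{facts}, along with the proof of Corollary \ref{cor}.

\section{Asymptotic expansion at the arrival time}\label{exp}
We first write the optimality conditions as a chain of first-order equations in the reversed time $\tau=T-t$. We then count sign
changes along the chain to find a cycle in each limit set. Finally, a topological argument gives both the convergence and the
number of cycles.

Throughout, $N=2n$ and $\ep=(-1)^{n+1}$. Let $\phi_{n+1}(r)=|r|^{q-1}\operatorname{sgn} r$ and let $\phi_k(r)=r$ for
$k\neq n+1$. Let $F(r)$ be equal to $a$, $0$, $-b$ for $r>0$, $r=0$, $r<0$, respectively. We consider locally Lipschitz
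solutions $y=(y_1,\ldots,y_N)$ of
\begin{equation}\label{sys}
y_k'=\phi_k(y_{k-1}) \quad (1\leq k\leq N), \qquad y_0\equiv \ep F(y_N).
\end{equation}
Suppose $y(\tau_0)\neq 0$ and $y_m(\tau_0)$ is the last nonzero entry. Successive integrations show that $y_N$ has the sign of
$(\tau-\tau_0)^{N-m}y_m(\tau_0)$ near $\tau_0$. This determines $y_0$ on each side of $\tau_0$. As long as $y\neq0$, therefore,
the initial value problem is uniquely solvable in both directions and the zeros of $y_N$ are isolated.

An \emph{extremal} is a solution of \eqref{sys} on $\R$ which vanishes precisely for $\tau\leq 0$. The system is invariant under
translations and under the dilations
\begin{equation*}
(D_\ka y)_k(\tau)=\ka^{-\al_k}y_k(\ka\tau), \qquad
\al_k=\begin{cases} k &\text{if $k\leq n$,}\\ k+n(q-2) &\text{if $k>n$,}\end{cases}
\end{equation*}
where each $\al_k$ is positive. The next lemma is essentially standard, compare \cite{ZB}.

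\begin{lemma}\label{ext}
The relations $\xi_i=(-1)^iy_{n-i}(T)$ define a bijection between the states $\xi\neq 0$ and the pairs $(y,T)$, where $y$ is an
extremal and $T>0$. The optimal trajectory of $\xi$ is $y_n(T-t)$, and its control is $-F(y_N(T-t))$. In the topology of
locally uniform convergence, the set of extremals is compact and $(y,T)$ depends continuously on $\xi$. Any solution on
$(-\infty,\tau_0]$, $\tau_0>0$, which vanishes precisely for $\tau\leq 0$ extends to an extremal.
\end{lemma}

\begin{proof}
Let $V(\xi)$ be the infimum in \eqref{FP} and let $\rho=\rho(\xi)=\max_i|\xi_i|^{1/(n-i)}$. A small state can be joined to zero
in unit time by an admissible polynomial, so $V(\xi)\leq C\rho^{nq+1}$ by scaling. A minimizer exists by the direct method, and
it is unique by strict convexity. Compactness and scaling also give
\begin{equation*}
\int_0^{\rho}|x|^q\,dt\geq c\rho^{nq+1}
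\end{equation*}
for every admissible $x$. Along the minimizer, $V$ thus decreases by a fixed fraction within time $\rho$. Iterating this and
summing a geometric series, we find that the state reaches zero at a first time
\begin{equation}\label{T}
T\leq C\rho(\xi),
\end{equation}
after which it stays there.

Now let $x$ be any admissible function that vanishes on $[T,\infty)$. Put $y_n(\tau)=x(T-\tau)$, define $y_0,\ldots,y_{n-1}$ by
differentiation and define $y_{n+1},\ldots,y_N$ by integration from $\tau=0$, as in \eqref{sys}. Then $y_0(T-t)=(-1)^nu(t)$. If
$\tilde x$ has the same initial state and control $\tilde u$, Fubini's theorem gives
\begin{equation}\label{var}
\int_0^T\phi_{n+1}(x)(\tilde x-x)\,dt=\int_0^T y_N(T-t)\,(\tilde u-u)(t)\,dt.
\end{equation}
If $u=-F(y_N(T-t))$, this is non-negative for all admissible $\tilde x$, so $x$ is optimal by convexity.

Conversely, suppose $x$ is optimal. Use the control $u+\eta(\tilde u-u)$ on $[0,T]$ and then steer to zero in unit time, at an
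extra cost of $O(\eta^q)$. Letting $\eta\downarrow 0$, we see that \eqref{var} is non-negative. Hence $u=-F(y_N(T-t))$ almost
everywhere on the set where $y_N\neq0$. On the set where $y_N=0$, the functions $y_{N-1},\ldots,y_0$ vanish almost everywhere,
so the same formula holds. Thus $y$ solves \eqref{sys}.

Suppose next that a solution vanishes precisely for $\tau\leq0$. For each $\tau>0$ in its domain, $y_n(\tau-t)$ is optimal with
arrival time $\tau$. Using \eqref{T} and integrating \eqref{sys}, we get
\begin{equation}\label{bounds}
\max_{k\leq n}|y_k(\tau)|^{1/k}\geq c\tau, \qquad |y_k(\tau)|\leq C\tau^{\al_k}.
\end{equation}
The solution can therefore be continued for all $\tau>0$, and this gives the bijection.

By \eqref{bounds}, any sequence of extremals has a locally uniformly convergent subsequence. The limit satisfies \eqref{bounds}
and the equations with $k\geq2$, so the zeros of its last entry are isolated in $(0,\infty)$. The functions $y_0$ then converge
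almost everywhere, and the limit is an extremal. Continuity in $\xi$ follows from compactness, \eqref{T} and uniqueness.
\end{proof}

The Emden--Fowler variables $s=\log\tau$ and $w_k(s)=\tau^{-\al_k}y_k(\tau)$ turn dilations into translations. They transform
\eqref{sys} into
\begin{equation}\label{EF}
(\partial_s+\al_k)\,w_k=\phi_k(w_{k-1}) \quad (1\leq k\leq N), \qquad w_0\equiv\ep F(w_N).
\end{equation}
When $q=2$, this is the factored equation $(\partial_s+1)\cdots(\partial_s+N)w_N=\ep F(w_N)$, and the other $w_k$ are its
partial products. By Lemma \ref{ext}, extremals correspond to the nowhere vanishing solutions of \eqref{EF} that are bounded as
$s\to-\infty$.

Given $z\in\R^N$, let $B(z)$ be the number of sign changes in $z_1,\ldots,z_N$ after the zeros are deleted. Let $S(z)$ be
whichever of $B(z)$ and $B(z)+1$ satisfies $(-1)^{S(z)}=\ep$. Both $B$ and $S$ are lower semicontinuous. They are locally
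constant near a \emph{regular} vector, meaning one with no zero entries. If $z\neq0$ and $z_N=0$, we call the number of zeros at
the end of the list the multiplicity of the zero of $z_N$.

\begin{lemma}\label{sign}
Let $y,\tilde y$ be distinct solutions of \eqref{sys} on an open interval, each of them either identically zero or nowhere zero.
Put $z=y-\tilde y$ and $z_0=y_0-\tilde y_0$. Then $z$ is nowhere zero, and $B(z)$ is constant immediately to the left of any
point $\si$. Denoting this constant by $B(\si-)$, we have the following.
\begin{itemize}
\item[(a)] $S(z(\tau))$ is non-increasing in $\tau$.
\item[(b)] If $m\geq1$ and $z_m\neq0=z_{m+1}=\cdots=z_{m+l}$ at $\si$, then $B(\si-)\geq l$. If also $m+l=N$, then
$B(\si-)\geq B(z(\si))+l$.
\item[(c)] If $z_0=0$ almost everywhere on $[\si,\si']$, then $z_N$ has at most $B(\si-)-B(z(\si'))$ zeros in $[\si,\si']$,
counted with multiplicity.
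\item[(d)] On an interval where $z_0$ is a nonzero constant, $z$ is regular at all but finitely many points.
\end{itemize}
\end{lemma}

\begin{proof}
Uniqueness shows that $z$ is nowhere zero. Note that $z_k'$ has the same sign as $z_{k-1}$, while $z_0$ is either zero or has
the sign of $\ep z_N$. Since $z_0$ is constant on each side of $\si$, induction on $k$ shows that each $z_k$ has a constant sign,
possibly zero, on each side of $\si$. If $z_k(\si)=0$, this is the sign of $z_{k-1}$ on the right and the opposite sign on the
left. Part (b) follows at once, and part (d) follows from Rolle's theorem.

By lower semicontinuity, $B$ and $S$ are at least as large immediately to the left of $\si$ as they are at $\si$. To the right,
each vanishing entry copies the sign of its predecessor. Thus $B$ keeps its value, unless $z_1(\si)=0$ and $z_0\neq0$ on the
right. In that case $B$ increases by at most one, and $z_1$ acquires the sign of $\ep z_N$. The new value of $B$ then satisfies
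$(-1)^B=\ep$, so it equals $S(z(\si))$. In either case $S$ keeps its value to the right, and this proves (a).

When $z_0=0$, the exceptional case does not occur and $B$ itself is non-increasing. By (b), it drops by at least the
multiplicity at each zero of $z_N$. This proves (c).
\end{proof}

Taking $\tilde y=0$, we may define the \emph{class} of an extremal $y$, and of its states $\xi$, by
\begin{equation}\label{class}
\ell=\lim_{\tau\downarrow0}S(y(\tau))=\max_{\tau>0}S(y(\tau)).
\end{equation}
Note that $n-\ell$ is odd. A periodic orbit of \eqref{EF} will be called \emph{basic} if it avoids the origin and $w_N$ has
exactly two zeros per period, both simple.

\begin{lemma}\label{limit}
Let $y$ be an extremal of class $\ell$. Then $\ell=0$ if and only if $y_0$ is constant on $(0,\infty)$. Every limit of $D_\ka y$
along a sequence $\ka\to0$ has class $\ell$. If $\ell\geq1$, then one such limit is a basic periodic orbit.
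\end{lemma}

\begin{proof}
If $y_0$ is constant on some interval $(0,\tau_0)$, then $y_0,\ldots,y_N$ have a common sign there. This forces $\ep=1$ and
$\ell=0$. Conversely, if $\ell=0$, then $y_N$ has no positive zeros by Lemma \ref{sign}(b), so $y_0$ is constant.

Let $\bar y$ be a limit of $D_\ka y$. Then $S(\bar y)=\ell$ at the regular points of $\bar y$. These are dense in $(0,\infty)$ by
Lemma \ref{sign}(d), so $S(\bar y)=\ell$ throughout by monotonicity. In view of Lemma \ref{sign}(b), the zeros of $\bar y_N$ are
all simple. Since $y_N'=y_{N-1}$, each of them is the limit of exactly one zero of $(D_\ka y)_N$.

From now on, let $\ell\geq1$. Then $y_N$ has infinitely many zeros $\tau_j\downarrow0$. The ratios $\tau_j/\tau_{j+1}$ are
bounded, for otherwise $\ka=\sqrt{\tau_j\tau_{j+1}}$ would produce a limit with $\bar y_0$ constant. Put
\begin{equation*}
\lambda=\limsup_{j\to\infty}\,\tau_j/\tau_{j+2}.
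\end{equation*}
Choose a subsequence which attains this value and along which $D_{\tau_{j+2}}y$ converges to some $\bar y$. The positive zeros
of $\bar y_N$ form an increasing sequence $(\si_i)_{i\in\Z}$ with
\begin{equation}\label{touch}
\si_0=1, \qquad \si_2=\lambda, \qquad \si_{i+2}\leq\lambda\si_i \quad\text{for all $i$.}
\end{equation}
It suffices to show that $\bar z=\bar y-D_\lambda\bar y$ vanishes identically, so suppose it does not.

We claim that $S(\bar z)$ is constant. The function $z=y-D_\lambda y$ is not identically zero, so $S(z)$ has a constant value
$m$ near $\tau=0$. Since $\bar z$ is a limit of dilations of $z$, we have $S(\bar z)\leq m$, with equality at regular points.
If $\bar z_0$ vanished almost everywhere on a half-line $(R,\infty)$, then $\bar z_N$ would vanish at every $\si_i>R$, contrary
to Lemma \ref{sign}(c). Hence $\bar z$ has arbitrarily large regular points by Lemma \ref{sign}(d), and the claim follows by
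monotonicity.

Now let $\tilde y=D_\lambda\bar y$. Its last entry vanishes at the points $\tilde\si_i=\si_{i+2}/\lambda$, and it crosses zero
at $\tilde\si_i$ in the same direction as $\bar y_N$ does at $\si_i$. By \eqref{touch},
\begin{equation*}
\tilde\si_{-1}\leq\si_{-1}<\si_0=\tilde\si_0<\tilde\si_1\leq\si_1.
\end{equation*}
Thus $\bar y_N$ and $\tilde y_N$ have the same sign on $(\si_{-1},\tilde\si_1)$, and $\bar z_0=0$ there. If they are positive to
the right of $\si_0$, then
\begin{equation*}
\bar z_N(\si_{-1})=-\tilde y_N(\si_{-1})\geq0, \qquad \bar z_N(\si_0)=0, \qquad
\bar z_N(\tilde\si_1)=\bar y_N(\tilde\si_1)\geq0.
\end{equation*}
If they are negative, both inequalities are reversed. In either case $\bar z_N$ has at least two zeros in
$[\si_{-1},\tilde\si_1]$, counted with multiplicity. By Lemma \ref{sign}(c), $B(\bar z)$ drops by at least two across this
interval. Then so does $S(\bar z)$, which contradicts the claim.
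\end{proof}

For $\ell\in\mathscr L$, let $\Sigma_\ell$ consist of the origin and all states of class at most $\ell$. Let
$\pi_\ell(\xi)=(\xi_0,\ldots,\xi_\ell)$.

\begin{lemma}\label{inj}
For each $\ell\in\mathscr L$, the map $\pi_\ell$ is a homeomorphism of $\Sigma_\ell$ onto a closed subset of $\R^{\ell+1}$.
\end{lemma}

\begin{proof}
Let $\xi,\tilde\xi\in\Sigma_\ell$ be distinct, with pairs $(y,T)$ and $(\tilde y,\tilde T)$. If $\tilde\xi=0$, we take
$\tilde y=0$. We claim that
\begin{equation}\label{Sz}
z(\tau)=y(\tau+T)-\tilde y(\tau+\tilde T) \quad\text{satisfies}\quad S(z(\tau))\leq\ell \quad\text{for all $\tau$.}
\end{equation}
This is clear if $\tilde y=0$. Otherwise, replace $\tilde T$ by $\tilde T+\eta$. For all but countably many $\eta$, the two
terms leave the origin at different times, and the term which leaves first is regular at the moment when the other one leaves.
Up to that moment, $S(z)\leq\ell$ because only one term is present. Near that moment $S(z)$ is constant, and afterwards it is
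non-increasing by Lemma \ref{sign}. Letting $\eta\to0$, we get \eqref{Sz} by lower semicontinuity.

If $\pi_\ell(\xi)=\pi_\ell(\tilde\xi)$, then $z_{n-\ell},\ldots,z_n$ vanish at $\tau=0$, while some earlier entry does not. By
Lemma \ref{sign}(b), $B(z)\geq\ell+1$ immediately to the left of $0$, contrary to \eqref{Sz}. So $\pi_\ell$ is injective on
$\Sigma_\ell$.

The set $\Sigma_\ell$ is closed by Lemma \ref{ext} and the lower semicontinuity of $S$, and it is invariant under scaling. Since
$\pi_\ell$ does not vanish on the compact set $\Sigma_\ell\cap\{\rho=1\}$, scaling shows that $\pi_\ell$ is proper on
$\Sigma_\ell$. The lemma follows.
\end{proof}

\begin{lemma}\label{basin}
Let $w^*$ be a basic periodic orbit of class $\ell$ and least period $H$. Let $\mathscr B$ be the set of states $\xi$ whose
solution $w(s)$ approaches this orbit as $s\to-\infty$. Then $\ell\in\mathscr L$, all states in $\mathscr B$ have class $\ell$,
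and $\pi_\ell(\mathscr B)$ is open in $\R^{\ell+1}$. Moreover, there exist $\de>0$ and a continuous map
$\vartheta\colon\mathscr B\to\R/H\Z$ with the following property. As $s\to-\infty$, the upward and downward zeros of $w_N$
differ from those of $w_N^*(\cdot+\vartheta(\xi))$ by $O(e^{\de s})$.
\end{lemma}

\begin{proof}
The assertion about the class follows from Lemma \ref{limit}. We may assume $w^*_N(0)=0$. Let $R$ be the return map over one
period on the section $\{w_N=0\}$ near $p^*=w^*(0)$, and let $\mathscr T$ be the return time. By Lemmas \ref{smooth} and
\ref{mult}, both are $C^1$ and $p^*$ is a hyperbolic fixed point with $\ell-1$ expanding directions. The unstable manifold
theorem \cite[Section 6.2]{KH} then provides a disc $\mathscr U$ of dimension $\ell-1$ with two properties. Every backward orbit
of $R$ that tends to $p^*$ eventually lies in $\mathscr U$, and $R^{-j}\to p^*$ on $\mathscr U$ at a uniform geometric rate.

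Given $p\in\mathscr U$ and $\si\in\R$, the solution with $w(\si)=p$ approaches the periodic orbit as $s\to-\infty$, so it is an
extremal. Its backward returns to the section occur at the times $\si-\sum_{i=1}^j\mathscr T(R^{-i}p)$. These differ from
$-\vartheta-jH$ by a geometrically small error, where
\begin{equation*}
\vartheta=-\si+\sum_{i=1}^\infty\bigl(\mathscr T(R^{-i}p)-H\bigr)
\end{equation*}
is continuous in $(p,\si)$. The same estimate holds for the intermediate zeros, because the time to the next zero is also a
$C^1$ function on the section.

Let $\Xi(p,\si,T)\in\mathscr B$ be the state of this extremal at $\tau=T$. Every point of $\mathscr B$ has this form, with $p$
in the interior of $\mathscr U$. The map $\Xi$ is continuous, since the extremals form a compact set and each is determined by
its value at one positive time. It is also locally injective. Indeed, the state determines $T$ and the extremal, while the
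simple zero $\si$ of $w_N$ is locally unique.

We have thus mapped an open subset of $\R^{\ell+1}$ continuously and injectively into $\R^n$. By invariance of domain,
$\ell\leq n-1$, so $\ell\in\mathscr L$. By Lemma \ref{inj} and invariance of domain once again, $\pi_\ell\circ\Xi$ is an open
map into $\R^{\ell+1}$. Hence $\pi_\ell(\mathscr B)$ is open and $\Xi$ gives local coordinates on $\mathscr B$. The formula
above then shows that $\vartheta$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is contained in Lemma \ref{limit}. We prove the rest in three steps.

\Step{1} We show that each state of class $\ell\geq1$ lies in one of the sets $\mathscr B$. Let $y$ be its extremal. By Lemma
\ref{limit}, some sequence $D_{\ka_j}y$ converges to a basic periodic orbit of class $\ell$. By Lemma \ref{basin},
$\ell\in\mathscr L$. The states of $D_{\ka_j}y$ at $\tau=1$ lie in $\Sigma_\ell$ and converge to a point of the corresponding set
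$\mathscr B$. Since $\mathscr B$ is relatively open in $\Sigma_\ell$ by Lemmas \ref{inj} and \ref{basin}, these states eventually
lie in $\mathscr B$. A dilation only translates $w$, so the original state lies in $\mathscr B$ as well.

\Step{2} We show, by induction over the classes that occur, that $\pi_\ell(\Sigma_\ell)=\R^{\ell+1}$ and that each positive
class contains exactly one basic periodic orbit. If $n$ is odd, class $0$ occurs and consists of the trajectories
$a(T-t)^n/n!$ and $-b(T-t)^n/n!$, so $\pi_0(\Sigma_0)=\R$. If $n$ is even, we start from $\Sigma_{-1}=\{0\}$.

Suppose that $\ell\geq1$ occurs, and let $\ell'$ be the previous class that occurs, or $-1$ if there is none. Then
$\ell-\ell'\geq2$ by parity. By the induction hypothesis and Lemma \ref{inj}, $\pi_\ell(\Sigma_{\ell'})$ is the graph of a
continuous function on $\R^{\ell'+1}$. Its complement $U$ in $\R^{\ell+1}$ is therefore homeomorphic to
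\begin{equation}\label{U}
\R^{\ell'+1}\times\bigl(\R^{\ell-\ell'}\setminus\{0\}\bigr),
\end{equation}
which is connected. The sets $\pi_\ell(\mathscr B)$ that come from the various basic orbits of class $\ell$ are open and
pairwise disjoint. By Step 1, their union is $U\cap\pi_\ell(\Sigma_\ell)$, which is nonempty and closed in $U$. Hence there is
exactly one such orbit, and $\pi_\ell(\mathscr B)=U$. This completes the induction.

It remains to see that no class is skipped. For $\theta\in\R/H\Z$, consider the state at $\tau=1$ of the extremal
$w^*(\cdot+\theta)$. These states form a loop in $\mathscr B$ along which $\vartheta=\theta$. Since $\vartheta$ is continuous on
$\mathscr B$, the set \eqref{U} is not simply connected, and so $\ell-\ell'=2$. For the largest class that occurs,
$\Sigma_\ell=\R^n$ and $\pi_\ell$ is injective, so $\ell=n-1$. Thus every $\ell\in\mathscr L$ occurs, and part (c) follows.

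\Step{3} For each positive $\ell\in\mathscr L$, let $X_\ell(\tau)=\tau^nw_n^*(\log\tau)$ and $\mu_\ell=e^{-H}$, where $w^*$ is
the basic orbit of class $\ell$. These are cycles, and they are distinct because their classes are. Any cycle corresponds to a
periodic solution of \eqref{EF} of positive class. By Steps 1 and 2, this solution approaches one of our basic orbits as
$s\to-\infty$, so it coincides with that orbit. Hence there are exactly $\lfloor n/2\rfloor$ cycles.

Finally, let $\xi$ have class $\ell\geq1$ and put $c=e^{\vartheta(\xi)}$. By Lemma \ref{basin}, the switching points of
$x(T-\tau)$ differ from those of $c^{-n}X_\ell(c\tau)$ by $O(\tau^{1+\de})$. This is \eqref{main2}. It also shows that the two
controls agree on $(0,\tau)$ outside a set of measure $O(\tau^{1+\de})$. Integrating $n$ times from $\tau=0$, we obtain
\eqref{main1}.
\end{proof}

\section{Facts about periodic orbits}\label{facts}
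Here we establish the properties of basic periodic orbits that were used in Lemma \ref{basin}, and then we compute the ratios in
the classical case. Lemmas \ref{smooth} and \ref{mult} do not rely on Lemma \ref{basin} or on Theorem \ref{main}.

\begin{lemma}\label{smooth}
Let $w$ be a basic periodic orbit with least period $H$. Near each zero of $w_N$, the map that takes a point of the section
$\{w_N=0\}$ to the next zero is $C^1$, and so is the time it takes. The linearized flow is given by
\begin{equation}\label{lin}
v_1'=-\al_1v_1, \qquad v_k'=-\al_kv_k+\phi_k'(w_{k-1})\,v_{k-1} \quad (2\leq k\leq N)
\end{equation}
between the zeros of $w_N$, together with the jump
\begin{equation}\label{jump}
v_1\mapsto v_1+\ep\gamma v_N, \qquad \gamma=\frac{a+b}{|w_N'|}>0
\end{equation}
at each zero. The coefficients $\phi_k'(w_{k-1})$ are locally integrable and positive almost everywhere.
\end{lemma}

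\begin{proof}
We first show that each $w_k$ has exactly two zeros per period, both simple. Suppose $w_{k-1}$ is positive on $(s_1,s_2)$ and
negative on $(s_2,s_1+H)$; this is true when $k=1$. Then $e^{\al_ks}w_k$ is strictly increasing on the first interval and
strictly decreasing on the second. Also, $w_k$ takes both signs, for otherwise $w_N$ would not. Hence $w_k(s_1)<0<w_k(s_2)$, and
$w_k$ has one simple zero inside each interval.

On an arc where $w_0$ is constant, $w_1,\ldots,w_n$ solve an affine system. The remaining entries solve a linear system with
forcing term $\phi_{n+1}(w_n)$. If $q\geq2$, the flow is clearly $C^1$. If $q<2$, the zeros of $w_n$ being simple, the function
$|w_n|^{q-2}$ is bounded in $L^r$ for some $r>1$, uniformly over nearby data. We may thus differentiate under the integral sign,
and the flow is $C^1$ again, with linearization \eqref{lin}. The crossings of the section are transversal, so the implicit
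function theorem gives the first assertion.

To first order, a perturbation $v$ delays a crossing by $-v_N/w_N'$. At the crossing, only the first component of the vector
field jumps, and it does so by $\ep(a+b)\operatorname{sgn}w_N'$. This gives \eqref{jump}.
\end{proof}

We need the following classical fact \cite[Chapter V]{GK}; see also \cite[Theorem 1.1]{Karp}. Let $E\subset\R^N$ be a subspace
of dimension $r$ whose Pl\"ucker coordinates are all positive. Then
\begin{equation}\label{GK}
B(v)\leq r-1 \quad\text{for $v\in E$}, \qquad B(v)\geq r \quad\text{for $v\in E^\perp\setminus\{0\}$.}
\end{equation}

\begin{lemma}\label{mult}
Let $w$ be a basic periodic orbit of class $\ell$ and least period $H$. Let $\zeta_1,\ldots,\zeta_N$ be the eigenvalues of the
monodromy matrix $M$ of \eqref{lin}--\eqref{jump}, in order of decreasing modulus. Then
\begin{equation*}
\zeta_\ell=1, \qquad \zeta_{\ell+1}=e^{-H}, \qquad |\zeta_k|>1 \quad\text{for $k<\ell$.}
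\end{equation*}
In particular, the return map has a hyperbolic fixed point with $\ell-1$ expanding directions.
\end{lemma}

\begin{proof}
By periodicity and Lemma \ref{sign}(a), $S(w)=\ell$ at all times. At a regular point, the list $w_0,w_1,\ldots,w_N$ thus has
exactly $\ell$ sign changes. Since $w_{N-1}$ and $w_N$ have opposite signs just before a zero of $w_N$ and equal signs just
after it, $1\leq\ell\leq N-1$. We base $M$ at a regular point, which we take to be $s=0$. Note that $M$ is invertible.

Let $r=\ell\pm1$ with $0<r<N$, and consider the exterior power $\Lambda^rM$. Its rows and columns are indexed by the
$r$-element subsets of $\{1,\ldots,N\}$. The system that \eqref{lin} induces on $\Lambda^r\R^N$ has non-negative off-diagonal
coefficients. Its propagator over an interval is therefore non-negative, with a positive diagonal. It also has a positive entry
for each move that replaces an index $k$ by an unoccupied index $k+1$. The jump \eqref{jump} induces the identity plus entries
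equal to $(-1)^{r-1}\ep\gamma=\gamma$, one for each move that replaces $N$ by an unoccupied index $1$.

These moves shift one index forward around a circle, and they lead from any subset to any other. Hence $\Lambda^rM$ is
non-negative and irreducible, with a positive diagonal. By the Perron--Frobenius theorem, $|\zeta_r|>|\zeta_{r+1}|$. Let $E_r$
and $E^r$ be the invariant subspaces that correspond to $\zeta_1,\ldots,\zeta_r$ and to the remaining eigenvalues. The Pl\"ucker
vectors of $E_r$ and $(E^r)^\perp$ are the Perron vectors of $\Lambda^rM$ and its transpose. Thus \eqref{GK} gives
\begin{equation}\label{split}
B\leq\ell-2 \quad\text{on $E_{\ell-1}\setminus\{0\}$}, \qquad B\geq\ell+1 \quad\text{on $E^{\ell+1}\setminus\{0\}$.}
\end{equation}
This remains true in the extreme cases, with $E_0=E^N=\{0\}$.

The two symmetries of \eqref{sys}, dilation and translation, give two solutions of \eqref{lin}--\eqref{jump}:
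\begin{equation*}
f_k=w_k'=\phi_k(w_{k-1})-\al_kw_k, \qquad g_k=e^{-s}\phi_k(w_{k-1}).
\end{equation*}
Thus $f(0)$ and $g(0)$ are eigenvectors of $M$ with eigenvalues $1$ and $e^{-H}$. There are $\ell$ indices $k$ for which
$w_{k-1}(0)$ and $w_k(0)$ have opposite signs. At those indices, the two terms of $f_k(0)$ reinforce each other, so $f_k(0)$ has
the sign of $w_{k-1}(0)$. These signs alternate, and hence $B(f(0))\geq\ell-1$. On the other hand, $g(0)$ has the signs of
$w_0,\ldots,w_{N-1}$, so $B(g(0))\leq\ell$.

By \eqref{split}, $f(0)\notin E_{\ell-1}$ and $g(0)\notin E^{\ell+1}$. Therefore $1$ is among $\zeta_\ell,\ldots,\zeta_N$, and
$e^{-H}$ is among $\zeta_1,\ldots,\zeta_{\ell+1}$. Since $1>e^{-H}$, this forces $\zeta_\ell=1$ and $\zeta_{\ell+1}=e^{-H}$.
The gap $|\zeta_{\ell-1}|>|\zeta_\ell|$ gives the remaining inequality. Finally, the eigenvalues of the linearized return map
are those of $M$, with the trivial eigenvalue $\zeta_\ell$ removed.
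\end{proof}

The functions in our last proof are generalized Euler splines, compare \cite{Mic}.

\begin{proof}[Proof of Corollary \ref{cor}]
Call $f$ a wave with phase $\theta$ if $f(t+1)=-f(t)$ and $f>0$ on $(\theta,\theta+1)$. For $\beta\in\R$, let $g=G_\beta f$ be
the unique solution of $g'+\beta g=f$ with $g(t+1)=-g(t)$. Then
\begin{equation}\label{wave}
g(\theta)=-\frac{1}{1+e^\beta}\int_0^1e^{\beta t}f(\theta+t)\,dt<0,
\end{equation}
and $e^{\beta t}g$ is increasing on $(\theta,\theta+1)$. So $g$ is a wave with simple zeros and with phase in
$(\theta,\theta+1)$.

Let $W_0$ be the wave which equals $1$ on $(0,1)$. Given $h\geq0$, put $W_k=G_{kh}W_{k-1}$. The phases $\theta_k(h)$ of these
waves are continuous in $h$, where we take $\theta_0=0$ and $0<\theta_k-\theta_{k-1}<1$. Since the operators $G_\beta$ commute,
\begin{equation*}
\partial_hW_N=-\sum_{k=1}^N k\,G_{kh}W_N.
\end{equation*}
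This is positive at $t=\theta_N$ by \eqref{wave}, and so is $W_N'$. Hence $\theta_N$ is strictly decreasing in $h$.

When $h=0$, each wave is symmetric about the midpoint of its positive arc. Each integration then shifts the phase by $1/2$, so
$\theta_N(0)=n$. As $h\to\infty$, the function $k!\,h^kW_k$ is the convolution of $W_0$ with an approximate identity. For fixed
$0<\eta<1$ and large $h$, all $W_k(\eta)$ are therefore positive, which gives $\theta_k<\eta$ by induction on $k$. We conclude
that, for each $1\leq\ell\leq n-1$, there is a unique $h_\ell>0$ with $\theta_N(h_\ell)=\ell$. The $h_\ell$ decrease with $\ell$,
and they are the only positive values of $h$ for which $W_N(0)=0$.

The functions $w_k(s)=h^kW_k(s/h)$ satisfy $(\partial_s+k)w_k=w_{k-1}$. In the variable $\tau$, this means that $y_N$ is the
$N$-fold integral from $0$ of the function that equals $(-1)^{j+1}$ on $(\nu^{j+1},\nu^j)$, where $\nu=e^{-h}$. Evaluating at
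$\tau=1$, we find that
\begin{equation*}
N!\,h^NW_N(0)=\sum_{j=0}^\infty(-1)^{j+1}\Bigl[(1-\nu^{j+1})^N-(1-\nu^j)^N\Bigr]=\mathscr F(\nu).
\end{equation*}
So the roots of $\mathscr F$ in $(0,1)$ are exactly the numbers $\nu_\ell=e^{-h_\ell}$.

Now take $h=h_\ell$, with $\ell\in\mathscr L$ positive. Then $W_N$ has the sign of $(-1)^\ell W_0=\ep W_0$, so $aw$ is a basic
periodic orbit of \eqref{EF}. At a generic point $t$, the sign of $W_k$ is $(-1)^{\lfloor t-\theta_k\rfloor}$. The list
$W_0,\ldots,W_N$ thus has $\lfloor t\rfloor-\lfloor t-\ell\rfloor=\ell$ sign changes, so this orbit has class $\ell$. By the
uniqueness in Theorem \ref{main}, it is $X_\ell$, and its switching points are the powers of $\nu_\ell$. The last assertion
follows from parts (b) and (c) of the theorem.
\end{proof}

\end{document}
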